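\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\epsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\bz}{\mathbf{z}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\hol}{hol}

\begin{document}

\title[Gaussian beams and the trace formula]{A Gaussian beam proof of the trace formula for the magnetic Dirac operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

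\begin{abstract}
We give a short proof of Savale's Gutzwiller type trace formula for the magnetic Dirac operator of a contact manifold. The spectral kernel is written as an integral of Gaussian beams, so that no normal forms, trapping functions or pseudodifferential operators are needed. The argument applies to every metric and every non-degenerate contact form, and it supplies some factors that are missing from the orbit terms of the original statement.
\end{abstract}

\maketitle

\section{Introduction}

Trace formulas of Gutzwiller type are usually derived by writing the propagator as a Fourier integral operator \cite{DG}, or by applying it to coherent states \cite{CRR}. Both methods need a smooth classical Hamiltonian. The magnetic Dirac operator has none at energy zero, where the two eigenvalues of its principal symbol cross. Savale \cite{Sa18} showed that it satisfies a trace formula all the same, the closed orbits being those of a Reeb flow. This article gives a short, self-contained proof of that formula under weaker hypotheses.

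Let $(X,g)$ be a closed connected Riemannian spin manifold of dimension $n=2m+1\geq3$, with spin bundle $S$ and Clifford multiplication $c$. The sign of $c$ is fixed in Section \ref{ss:clifford}. Let $L$ be a Hermitian line bundle with a unitary connection $A_0$, and let $a$ be a contact form with Reeb field $R$. The connections $A_0+\frac{i}{h}a$ define the operators
\[
D=hD_{A_0}+ic(a)\colon C^\infty(S\otimes L)\to C^\infty(S\otimes L),\qquad 0<h\leq1 .
\]
Define $\mathfrak J$ on $R^\perp$ by $da(v,w)=g(v,\mathfrak Jw)$. Its eigenvalues are $\pm i\mu_j$ with $0<\mu_1\leq\dots\leq\mu_m$, and they may vary over $X$. We put
\[
\mu_*=\min_X\mu_1,\qquad J=-\mathfrak J|\mathfrak J|^{-1},\qquad V=-\frac{R}{|R|},\qquad
\kappa=\frac14\sum_{j=1}^m dV^\flat(e_j,Je_j),
\]
where $e_j,Je_j$ is an orthonormal basis of $R^\perp$.

A \emph{closed orbit} $\gamma$ is a positive or negative iterate of a primitive closed Reeb orbit. We denote by $T_\gamma=\int_\gamma a$ its period, by $L_\gamma$ its length, taken with the sign of $T_\gamma$, and by $L_\gamma^\#>0$ its primitive length. Its linearized return map on $TX/\R R\cong\ker a$ is $P_\gamma$. The form $a$ is \emph{non-degenerate} if $\det(1-P_\gamma)\neq0$ for all $\gamma$. Three further quantities are attached to $\gamma$.
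\begin{enumerate}
\item Trivialize $R^\perp$ along $\gamma$ by a loop of unitary frames that lifts to a loop in the spin structure. The linearized flow then determines a metaplectic lift of $P_\gamma$. Its Maslov index $\mathfrak m_\gamma\in\mathbb Z/4$ is minus the Conley--Zehnder index of $\gamma$ in this trivialization.
\item With $\hol$ denoting parallel transport and $y\in\gamma$, the subprincipal phase is
\[
e^{i\vartheta_\gamma}=\hol_{A_0}(\gamma)^{-1}\exp\Big(i\int_0^{L_\gamma}\kappa(e^{tV}y)\,dt\Big).
\]
\item The action at energy $E$ is a smooth real function $T_\gamma(E)=T_\gamma+L_\gamma E+O(E^2)$, defined in \eqref{eq:action}. If $a=R^\flat$, as on a metric contact manifold, then $T_\gamma(E)=(1+E)T_\gamma$.
\end{enumerate}
Finally let $f\in C_c^\infty(-\sqrt{2\mu_*},\sqrt{2\mu_*})$, let $\theta\in C_c^\infty(\R)$ be equal to $1$ near $0$, and write $\check\theta(r)=\frac1{2\pi}\int e^{irt}\theta(t)\,dt$.

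\begin{thm}\label{thm:main}
Suppose that $a$ is non-degenerate. For every metric $g$, every $\lambda\in\R$ and every $N\in\mathbb N$,
\begin{align*}
&\tr\Big[f\Big(\frac{D}{\sqrt h}\Big)\frac1h\check\theta\Big(\frac{\lambda\sqrt h-D}{h}\Big)\Big]
=h^{-m-1}\sum_{j=0}^Nh^{j/2}f(\lambda)u_j(\lambda)\\
&\qquad+h^{-1}\sum_\gamma e^{\frac ihT_\gamma(\lambda\sqrt h)}e^{i\frac\pi2\mathfrak m_\gamma}e^{i\vartheta_\gamma}
\sum_{j=0}^{N-2m}h^{j/2}\sum_{k+l\leq j}\lambda^kf^{(l)}(\lambda)\,(A_{\gamma,j,k,l}\theta)(L_\gamma)\\
&\qquad+O\big(h^{(N+1)/2-m-1}\big).
\end{align*}
Here $u_j$ is a polynomial of degree at most $j$, and $A_{\gamma,j,k,l}$ is a differential operator with constant coefficients of order at most $j$. Neither depends on $f$, $\theta$ or $\lambda$. The leading coefficients are
\[
u_0=\frac1{(2\pi)^{m+1}}\int_X\mu_1\cdots\mu_m,\qquad
A_{\gamma,0,0,0}=\frac{L_\gamma^\#}{2\pi}\frac1{\sqrt{|\det(1-P_\gamma)|}}.
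\]
\end{thm}

In \cite[Thm.~1.1]{Sa18} the $\mu_j$ are assumed constant and the Reeb flow non-resonant, which implies non-degeneracy. The local sum there is the same as ours. The orbit sum, as printed in the arXiv version, is not literally correct, and Theorem \ref{thm:main} amends it in four respects.
\begin{enumerate}
\item It carries the factor $h^{-1}$ of the left hand side.
\item The action is evaluated at the energy $\lambda\sqrt h$ instead of $0$. This point and the previous one are already visible in the Poisson formula for $-ih\partial_x$ on a circle.
\item It contains $f$, as it must, since the left hand side is linear in $f$. If $f=1$ near $\lambda$, only the terms with $l=0$ remain, and these give the sum over $k\leq j$ of \cite{Sa18}.
\item It contains the unimodular constant $e^{i\vartheta_\gamma}$. Such a factor is forced: replacing $A_0$ by $A_0+i\tau a$ has the same effect on $D/h$ as replacing $h^{-1}$ by $h^{-1}+\tau$.
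\end{enumerate}
The orders of the differential operators are said in \cite{Sa18} to lie between $k$ and $j$. We read this as an upper bound, because $A_{\gamma,1,1,0}$ is a constant when $a=R^\flat$; see Section \ref{s:trace}. The application to the eta invariant in \cite[\S8]{Sa18} uses only that the orbit sum is $O(h^{-m})$, so the amendments do not affect it.

The proof in \cite{Sa18} starts from the small time formula of \cite{Sa17}. It localizes the trace by means of trapping functions in an exotic symbol class, and it uses Koszul complexes to put $D$ in Birkhoff normal form near each orbit. It then appeals to the scalar trace formula. The later article \cite{Sa20} builds on the same methods. We use none of these results, and we treat small and large times together. There are three steps.

First, the energy is absorbed into the one form. In flow box coordinates the equation $(D-E)\Psi=0$ then has Gaussian beam solutions, which are found by quadratures. Second, among the beams through a point $y$ there is one whose flux against any eigenfunction is the value of that eigenfunction at $y$. This is where the gap $\sqrt{2\mu_*}$ is used. By Duhamel's formula, that beam is the kernel of the spectral density. Third, the kernel is restricted to the diagonal, which leaves a Gaussian integral near each closed orbit.

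Several ideas are borrowed. Gaussian beams are classical \cite{Ra}, and Gaussian wave packets moving along the crossing set of a Dirac operator in the plane are constructed in \cite{BBD,Dr}. The rescaling by $\sqrt h$ is that of local index theory \cite{MM}, used also in \cite{Sa17,Sa18}. Our modified one form is an all-orders version of the modified vector potential of guiding centre theory \cite{Li}; compare \cite{BH}. Identifying a kernel by an approximate reproducing property is the method of \cite{BBS} for Bergman kernels; see also \cite{HKSX}. The flux pairing on local solutions is used for the scalar trace formula in \cite{SZ}. Parallel transport of ground states for the complex structures pulled back by a flow appears in \cite{Io}, and the last Gaussian integral is the character of the metaplectic representation, as in \cite{MW}.

Section \ref{s:prelim} contains the algebraic preliminaries. The beams are constructed in Section \ref{s:beams} and related to the spectrum in Section \ref{s:reduction}. The expansion is proved in Section \ref{s:trace}, and its leading orbit coefficient is computed in Section \ref{s:leading}.

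\section{Preliminaries}\label{s:prelim}

Throughout, $\eps=\sqrt h$ and $\cS=S\otimes L$. The metric and all forms are extended complex bilinearly. Hermitian products are linear in the first argument.

\subsection{Clifford multiplication}\label{ss:clifford}

We identify vectors with covectors and put $\sigma=ic$. For real $v$, the endomorphism $\sigma(v)$ is self-adjoint with square $|v|^2$. Let $\Lambda=\ker(J-i)\subset V^\perp\otimes\C$. An orthonormal basis $e_j,Je_j$ of $V^\perp$ gives the \emph{unitary} basis $Z_j=(e_j-iJe_j)/\sqrt2$ of $\Lambda$.

The spinors $\psi$ annihilated by $\sigma(\Lambda)$ form a line, the \emph{vacuum line}. They are equally described by $c(e_j)c(Je_j)\psi=i\psi$ for all $j$. The involution
\[
\sigma_0=\sigma(V)
\]
acts on this line by a sign, and we choose $c$ so that the sign is $+1$. This agrees with the sign of the effective Hamiltonian in \cite[\S6]{Sa18}. The other choice replaces $D$ by $-D$, and its trace formula follows on replacing $f(s),\theta(t),\lambda$ by $f(-s),\theta(-t),-\lambda$.

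For a two form $\eta$ put $c(\eta)=\sum_{k<l}\eta(e_k',e_l')c(e_k')c(e_l')$, where $e_k'$ is an orthonormal basis of $TX$. A unit vacuum spinor satisfies
\begin{equation}\label{eq:vac}
\langle c(\eta)\psi,\psi\rangle=i\sum_j\eta(e_j,Je_j)=\sum_j\eta(Z_j,\bar Z_j),
\end{equation}
because every other product of two distinct generators anticommutes with some $c(e_j)c(Je_j)$.

\subsection{Absorbing the energy}

If a one form $b$ is $C^1$-close to $a$, then $\ker db$ is a line field. Let $V[b]$ be its unit section close to $-R/|R|$.

\begin{lem}\label{lem:aE}
There is a smooth family of one forms $a_E$, defined for small $E\in\R$, such that $a_E+EV[a_E]^\flat=a+O(E^\infty)$ in $C^\infty$.
\end{lem}

\begin{proof}
Set $a_E^0=a$ and $a_E^{k+1}=a-EV[a_E^k]^\flat$. By induction $a_E^{k+1}-a_E^k=O(E^{k+1})$. The Taylor series at $E=0$ therefore stabilize, and Borel's lemma gives $a_E$.
\end{proof}

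From now on $V$, $\mu_j$, $J$, $\Lambda$, $\sigma_0$ and the connection $\nabla$ on $\cS$ are those defined by $a_E$; in particular $V=V[a_E]$. With $D^E=hD_{A_0}+\sigma(a_E)$, the lemma says that
\begin{equation}\label{eq:absorb}
D-E=D^E+E(\sigma_0-1)+O(E^\infty),
\end{equation}
where the error is an endomorphism independent of $h$. The Clifford relations give
\begin{equation}\label{eq:T}
D^E\sigma_0+\sigma_0D^E=-2ih\cT,\qquad \cT=\nabla_V+\tfrac12\dv V-\tfrac12c(dV^\flat).
\end{equation}
Hence $\cT$ commutes with $\sigma_0$, and $D^E+ih\sigma_0\cT$ anticommutes with $\sigma_0$.

By the implicit function theorem, a non-degenerate closed orbit $\gamma$ continues to a smooth family of closed curves $\gamma_E$ tangent to $\ker da_E$. We define
\begin{equation}\label{eq:action}
T_\gamma(E)=\int_{\gamma_E}a_E .
\end{equation}
We shall use several times that the first variation of $\int_\Gamma b$, for a fixed one form $b$ and for loops or paths with fixed ends, is $\int db(\delta\Gamma,\dot\Gamma)$. Arcs tangent to $\ker db$ contribute nothing to it. In particular $T_\gamma'(0)=-\int_\gamma V^\flat=L_\gamma$. If $a=R^\flat$ we may take $a_E=(1+E)a$.

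\subsection{The magnetic Dirac operator on a symplectic vector space}\label{ss:model}

Let $(W,\omega)$ be a symplectic vector space of dimension $2m$, with variable $z$. For $v\in W\otimes\C$ set
\[
\pi(v)=-i\partial_v+\tfrac12\omega(z,v),\qquad \tilde\pi(v)=-i\partial_v-\tfrac12\omega(z,v).
\]
Then $[\pi(v),\pi(v')]=-i\omega(v,v')=-[\tilde\pi(v),\tilde\pi(v')]$, and every $\pi(v)$ commutes with every $\tilde\pi(v')$.

Suppose that $W$ carries Euclidean metrics depending smoothly on $t\in\R$, with corresponding Clifford multiplications on a fixed Hermitian space of dimension $2^m$. For each $t$ we obtain $\mu_j$, $J_t$, $\Lambda_t$ and a vacuum line as above. Let $\psi_t$ be a smooth generator of the vacuum line with $|\psi_0|=1$. The model operator is
\[
Q_0=Q_0(t)=\sum_j\big(\sigma(e_j)\pi(e_j)+\sigma(J_te_j)\pi(J_te_j)\big).
\]
In a unitary basis of eigenvectors of $\mathfrak J$, its square is a sum of commuting oscillators:
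\begin{equation}\label{eq:square}
Q_0^2=\sum_j\big(2\pi(Z_j)^*\pi(Z_j)+\mu_j\sigma(Z_j)^*\sigma(Z_j)\big).
\end{equation}
We recall the standard consequences; see \cite[\S4.1.6]{MM}. The $L^2$ kernel of $Q_0$ consists of the vacuum valued functions annihilated by $\pi(\Lambda_t)$. If $\Pi_t$ is the orthogonal projection onto it, then $Q_0^2\geq2\mu_1$ on $\ker\Pi_t$. With $G_0(z)=e^{-\omega(z,J_0z)/4}$, and with $dz$ the Euclidean measure at $t=0$,
\begin{equation}\label{eq:bergman}
\Pi_0(z,z')=\frac{\mu_1\cdots\mu_m}{(2\pi)^m}\,e^{\frac i2\omega(z,z')}G_0(z-z')\,\psi_0\otimes\psi_0^* .
\end{equation}
The polynomial multiples of $G_0\psi_0$ that lie in the range of $\Pi_0$ are dense in it.

We now arrange these facts so that the dependence on $t$ is easy to handle. The Hermitian form $-i\omega(Z,\bar Z)$ is positive on $\Lambda_t$ and negative on $\bar\Lambda_0$. These two Lagrangian subspaces are therefore complementary. Let $p_t$ be the projection onto $\Lambda_t$ along $\bar\Lambda_0$, and put
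\begin{equation}\label{eq:gaussian}
G_t(z)=\exp\big(\tfrac i2\omega(p_tz,z)\big).
\end{equation}
Differentiation shows that $\pi(\Lambda_t)G_t=0$ and $\tilde\pi(\bar\Lambda_0)G_t=0$. This Gaussian decays: if $z=z^++z^-$ is real and non-zero, with $z^+=p_tz$, then
\[
2\operatorname{Im}\omega(z^+,z)=-i\omega(z^+,\overline{z^+})+i\omega(z^-,\overline{z^-})>0 .
\]

Let $Z_j^0$ be a unitary basis of $\Lambda_0$, and let $w_j$ be the dual linear functions that vanish on $\bar\Lambda_0$. Denote by $\cP_t$ the space of spinor valued polynomials times $G_t$. Let $\cF_t\subset\cP_t$ be the subspace annihilated by $\tilde\pi(\bar\Lambda_0)$; it corresponds to the polynomials in $w$ alone. A family in $\cP_t$ is called smooth if its polynomials have bounded degree and smooth coefficients.

\begin{lem}\label{lem:fock}
\begin{enumerate}
\item The map $\phi\otimes q\mapsto q(\tilde\pi(Z_1^0),\dots,\tilde\pi(Z_m^0))\phi$ identifies $\cF_t\otimes\C[\zeta_1,\dots,\zeta_m]$ with $\cP_t$. The operators $\pi(v)$ and $\partial_t$, and matrices independent of $z$, act on the first factor. The $\tilde\pi(v)$ act on the second factor as linear combinations of the $\zeta_j$ and $\partial_{\zeta_j}$.
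\item The projection $\Pi_t$ acts on the first factor, with range $\C G_t\psi_t$. The operator $Q_0$ is bijective on $\cF_t\cap\ker\Pi_t$, and its inverse preserves smooth families.
\end{enumerate}
\end{lem}

\begin{proof}
The operators $\pi(v)$ and $\partial_t$ and the matrices commute with all $\tilde\pi(v')$, so they preserve $\cF_t$. In particular $\pi(v)$ does not raise the degree in $\bar w$. We have $\tilde\pi(Z_j^0)=\pi(Z_j^0)-\omega(z,Z_j^0)$, and the functions $\omega(z,Z_j^0)$ form a basis of the linear functions of $\bar w$. So the map in (1) is triangular with respect to the degree in $\bar w$, and hence bijective. The rest of (1) follows from the commutation relations.

By \eqref{eq:square}, $Q_0^2$ preserves the finite dimensional subspace of $\cF_t$ given by polynomials of degree at most $d$. It is symmetric there, with kernel $\C G_t\psi_t$. It is thus invertible on the orthogonal complement of this line, smoothly in all parameters. This gives (2), with $Q_0^{-1}=Q_0(Q_0^2)^{-1}$.
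\end{proof}

Solving a scalar linear differential equation, we find a unique multiple $\Omega_t$ of $G_t\psi_t$ with
\begin{equation}\label{eq:Omega}
\Pi_t\partial_t\Omega_t=0,\qquad\Omega_0=G_0\psi_0 .
\end{equation}

\section{Gaussian beams along a trajectory}\label{s:beams}

In this section we construct formal solutions of $\sD\Psi=0$, where
\[
\sD=\eps^{-1}D^E+s(\sigma_0-1).
\]
When $E=\eps s$, this operator is $\eps^{-1}D-s+O(h^\infty)$ by \eqref{eq:absorb}. For the moment $E$ and $s$ are independent parameters, as is the base point $y\in X$. The constructions below do not depend on a choice of bases, and they are smooth in $(y,E)$.

\subsection{Flow box coordinates}

Fix $T$ with $\supp\theta\subset[-T,T]$. Let $W=V_y^\perp$ and $\omega=da_E|_W$. For a small fixed $\delta>0$, the map
\[
\iota(t,x)=e^{tV}(\exp_yx),\qquad|t|<T+3,\quad x\in W,\quad|x|<2\delta,
\]
is a local diffeomorphism sending $\partial_t$ to $V$. It need not be injective. We pull everything back to its domain, the \emph{tube}.

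Let $\Gamma$ be the path that runs radially from $(0,0)$ to $(0,x)$ and then along the flow to $(t,x)$. Transport spinors along the first arc by the unitary connection $\frac12(\nabla+\sigma_0\nabla\sigma_0)$, and along the second by the equation $\cT\psi=0$. This gives a trivialization
\begin{equation}\label{eq:H}
H(t,x)=\exp\Big(-\frac ih\int_\Gamma a_E\Big)H'(t,x)\colon\cS_y\to\cS_{\iota(t,x)},
\end{equation}
with $H'$ smooth and independent of $h$. It is unitary at $t=0$, and a scalar multiple of a unitary map everywhere. In this trivialization $\sigma_0$ is constant and $\cT=\partial_t$.

The form $a_E$ is replaced by $\tilde a=a_E-d\int_\Gamma a_E$, which has no $dt$ component. Since $da_E(V,\cdot)=0$, the form $\tilde a$ is independent of $t$. Being in radial gauge, it equals $\frac12\omega(x,dx)+O(|x|^2)$. By \eqref{eq:T},
\begin{equation}\label{eq:tube}
D^E=-ih\sigma_0\partial_t+\sum_{k=1}^{2m}\sigma(dx_k)(-ih\partial_{x_k}+\tilde a_k)-ih\,\sigma(dt-V^\flat)\partial_t+hU .
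\end{equation}
Here $U$ is a smooth matrix independent of $h$, and all terms after the first anticommute with $\sigma_0$. Note that $dt=V^\flat$ at $(0,0)$.

On the axis $x=0$, the differential of $\iota$ identifies $W$ with $TX/\R V\cong V^\perp$. This gives $W$ a metric and a Clifford multiplication depending on $t$, while $\omega$ stays fixed. We are thus in the setting of Section \ref{ss:model}. Substituting $x=\eps z$ in \eqref{eq:tube} and expanding the coefficients gives
\begin{equation}\label{eq:rescaled}
\sD=-i\eps\sigma_0\partial_t+s(\sigma_0-1)+Q,\qquad Q\sim Q_0(t)+\eps Q_1+\eps^2Q_2+\cdots .
\end{equation}
The $Q_k$ are differential operators in $(t,z)$ with coefficients polynomial in $z$. They anticommute with $\sigma_0$ and do not involve $s$.

\subsection{Formal solutions}

\begin{prop}\label{prop:beam}
For each $q\in\C[\zeta]$ there is a formal solution $\cB q=\sum_j\eps^j\cB_jq$ of $\sD\Psi=0$ with $\cB_0q=\Omega_t\otimes q$. Each $\cB_j$ is a finite sum of terms $s^k\phi_t\otimes\zeta^\alpha\partial_\zeta^\beta$, with $k\leq j$ and $\phi_t$ a smooth family in $\cF_t$.
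\end{prop}

\begin{proof}
Write $\Psi=\Psi^++\eps\Psi^-$ with $\sigma_0\Psi^\pm=\pm\Psi^\pm$. By \eqref{eq:rescaled}, the equation becomes
\[
Q\Psi^+=(2\eps s-i\eps^2\partial_t)\Psi^-,\qquad Q\Psi^-=i\partial_t\Psi^+ .
\]
For $\Psi^\pm=\sum_j\eps^j\Psi_j^\pm$ this reads
\begin{align}
Q_0\Psi_j^+&=2s\Psi_{j-1}^--i\partial_t\Psi_{j-2}^--\sum_{k\geq1}Q_k\Psi_{j-k}^+,\label{eq:rec1}\\
Q_0\Psi_j^-&=i\partial_t\Psi_j^+-\sum_{k\geq1}Q_k\Psi_{j-k}^- .\label{eq:rec2}
\end{align}
Suppose that the terms of index less than $j$ are known. The right hand side of \eqref{eq:rec1} has $\sigma_0=-1$, so $\Pi_t$ annihilates it. By Lemma \ref{lem:fock}, the equation determines $\Psi_j^+$ up to a term $\Omega_t\otimes q_j(t)$. Equation \eqref{eq:rec2} is solvable exactly when $\Pi_t$ annihilates its right hand side. By \eqref{eq:Omega}, this condition prescribes $\partial_tq_j$. We integrate it with $q_0(0)=q$ and $q_j(0)=0$ for $j>0$, and then solve for $\Psi_j^-$. For $j=0$ the condition is $\partial_tq_0=0$.

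The operators $z_k$ and $\partial_{z_k}$ are linear combinations of the $\pi(v)$ and $\tilde\pi(v)$. Lemma \ref{lem:fock} therefore shows that each step preserves the stated form. The degree of $\Psi_j^\pm$ in $s$ is at most $j$ by induction.
\end{proof}

\subsection{The reproducing beam}

Let $M(x)$ be the value of $\sqrt{\det g}\,\sigma(dt)$ at $(0,x)$, so that $M(0)=\sigma_0$. The \emph{flux} of two sections through the slice $t=0$ is
\[
[\Phi,\Psi]=\int_W\langle M(\eps z)\Phi(0,z),\Psi(0,z)\rangle\,dz .
\]
For formal series, $M$ is replaced by its Taylor series.

\begin{prop}\label{prop:Phi}
For each $e\in\cS_y$ there is a unique series $\Phi=\sum_j\eps^j\cB q_j$, with $q_j\in\C[\zeta]$, such that
\begin{equation}\label{eq:formalrep}
[\Phi,\cB q]=\langle e,(\cB q)(0,0)\rangle\qquad\text{for all }q\in\C[\zeta].
\end{equation}
The coefficient $\Phi_j\in\cP_t$ of $\eps^j$ in $\Phi$ is linear in $e$, smooth in $(t,y,E)$, and a polynomial of degree at most $j$ in $s$. Moreover
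\begin{equation}\label{eq:Phi0}
\Phi_0=\frac{\mu_1\cdots\mu_m(y)}{(2\pi)^m}\langle e,\psi_0\rangle\,\Omega_t .
\end{equation}
\end{prop}

\begin{proof}
Fix $\phi\in\cF_0$ and let $|\alpha|$ be large. Then $\phi\otimes\zeta^\alpha$ is orthogonal to any given element of $\cP_0$, because the adjoint of $\zeta_j$ lowers the degree in $\zeta$. It also vanishes at $z=0$. Indeed $\Lambda_0$ is Lagrangian, so $\tilde\pi(Z^0)^\alpha\phi$ and $\pi(Z^0)^\alpha\phi$ have the same value at $0$, and the second function is zero.

The coefficient of $\eps^j$ in \eqref{eq:formalrep} equates $\langle\Omega_0\otimes q_j,\Omega_0\otimes q\rangle_{L^2}$ with an antilinear functional of $q$ determined by $e$ and $q_0,\dots,q_{j-1}$. By the previous paragraph and Proposition \ref{prop:beam}, this functional vanishes on all monomials of large degree. Homogeneous polynomials of different degrees are orthogonal for the inner product on the left. So $q_j$ is uniquely determined by inverting a finite Gram matrix. Smoothness and the bound on the degree in $s$ follow by induction. For $j=0$ the functional is $\langle e,\psi_0\rangle\overline{q(0)}$. Since $\|\Omega_0\|^2=(2\pi)^m/\mu_1\cdots\mu_m$, this gives \eqref{eq:Phi0}.
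\end{proof}

\section{Reduction to Gaussian beams}\label{s:reduction}

We now show that $\Phi$ is, up to a constant factor, the kernel of the spectral density of $\eps^{-1}D$. From here on $s\in\supp f$ and $E=\eps s$. For small $h$, the difference $2\mu_1-s^2$ is then bounded below by a positive constant. All estimates are uniform in $y$, in $s$ and in $|e|\leq1$.

We keep the letter $\Phi$ for a Borel sum of the series in the Schwartz space of $z$, multiplied by a cutoff in $x=\eps z$ that is supported in $|x|<\delta$ and equals $1$ near $0$. Then
\begin{equation}\label{eq:quasimode}
(\eps^{-1}D-s)\Phi=O(h^\infty)
\end{equation}
on the tube, with all derivatives in $(t,x,s)$.

\subsection{The beam reproduces eigenfunctions}

In this subsection we also rescale $t=\eps z_0$, and we write $\bz=(z_0,z)$, $Q_0=Q_0(0)$ and $\Pi=\Pi_0$. By \eqref{eq:tube}, $\sD\sim\sum_k\eps^k\sD_k$, where the $\sD_k$ have polynomial coefficients and
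\[
\sD_0=-i\sigma_0\partial_{z_0}+s(\sigma_0-1)+Q_0 .
\]
Call a function $v$ rapidly decreasing if $\langle\bz\rangle^kv\in L^2$ for all $k$. Let $\cN$ be the space of finite sums of distributional derivatives of such functions. It contains the Dirac mass, and it is preserved by differential operators with polynomial coefficients. Its elements pair with any smooth function whose derivatives all have polynomial growth. A family in $\cN$ is \emph{bounded} if the number of derivatives and each weighted norm are bounded.

\begin{lem}\label{lem:division}
Suppose that $\ell\in\cN$ is orthogonal to all $\Omega_0\otimes q$, regarded as functions of $\bz$ independent of $z_0$. Then $\ell=\sD_0\mathsf n$ for some $\mathsf n\in\cN$. Bounded families $\ell$ give bounded families $\mathsf n$.
\end{lem}

\begin{proof}
The self-adjoint operator $\sD_0+s=\sigma_0(-i\partial_{z_0}+s)+Q_0$ commutes with $\Pi$, and its square is $(-i\partial_{z_0}+s)^2+Q_0^2$. As $s^2<2\mu_1$, the operator $\sD_0$ is invertible on $\ker\Pi$. On the range of $\Pi$ it equals $-i\partial_{z_0}$. Hence $A=\sD_0+i\Pi$ has a bounded inverse on $L^2$, and $\sD_0A^{-1}(1-\Pi)=1-\Pi$.

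Conjugation by the weight $\min(\langle\eta\bz\rangle^k,C)$ changes $\sD_0$ by an operator of norm $O_k(\eta)$, uniformly in $C$. The same holds for $\Pi$, by \eqref{eq:bergman} and Schur's test. Taking $\eta$ small and letting $C\to\infty$, we see that $\Pi$ and $A^{-1}$ preserve rapidly decreasing functions. We can write $\ell=\sum B_iv_i$, where the $v_i$ are rapidly decreasing and the $B_i$ are products of $\partial_{z_0}$ and operators $\tilde\pi(\cdot)$. The $B_i$ commute with $\sD_0$ and $\Pi$. It follows that $\Pi$ preserves $\cN$ and that
\[
(1-\Pi)\ell=\sD_0\sum B_iA^{-1}(1-\Pi)v_i .
\]

It remains to treat $\Pi\ell$. Fix $\chi_0\in C_c^\infty(\R)$ with integral $1$. If $v$ is rapidly decreasing, so is the primitive in $z_0$ of $v-\chi_0\int v\,dz_0$. Therefore
\[
\ell=\partial_{z_0}\ell'+\chi_0(z_0)\ell''(z),\qquad\ell'\in\cN,\quad\ell''=\int\ell\,dz_0 .
\]
By \eqref{eq:bergman}, $\Pi\ell''$ is a Schwartz function in the range of $\Pi$. It is orthogonal to the dense subspace $\Omega_0\otimes\C[\zeta]$, so it vanishes. Thus $\Pi\ell=\sD_0(i\Pi\ell')$. Each of these steps preserves bounded families.
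\end{proof}

\begin{prop}\label{prop:rep}
If $D\varphi=\eps s\varphi$, with $s\in\supp f$ and $\|\varphi\|_{L^2}=1$, then
\[
[\Phi,\varphi]=\langle e,\varphi(y)\rangle+O(h^\infty).
\]
\end{prop}

\begin{proof}
Consider the formal series
\[
\ell=\delta(\bz)e-\delta(z_0)M(\eps z)\Phi(0,z)\in\cN[[\eps]].
\]
Expanding $(\cB q)(\eps z_0,z)$ in $\eps$ gives a formal solution of $\sD\Psi=0$ with leading term $\Omega_0\otimes q$. Its coefficients are polynomial in $z_0$ and Schwartz in $z$. By \eqref{eq:formalrep}, $\ell$ is orthogonal to all these solutions. So is every element of $\sD^*\cN[[\eps]]$, where $\sD^*$ is the formal adjoint for $d\bz$ and the metric of $\cS_y$.

Suppose that $\ell-\sD^*\sum_{j<k}\eps^j\mathsf n_j$ is divisible by $\eps^k$. Its coefficient of $\eps^k$ is then orthogonal to all $\Omega_0\otimes q$. By Lemma \ref{lem:division}, that coefficient has the form $\sD_0\mathsf n_k=\sD_0^*\mathsf n_k$. By induction,
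\begin{equation}\label{eq:exact}
\ell=\sD^*\sum_j\eps^j\mathsf n_j,\qquad\mathsf n_j\in\cN .
\end{equation}

On the ball $|\bz|\leq1$, the equation for $\varphi$ is uniformly elliptic, with coefficients bounded in $C^\infty$. Interior estimates give $|(\eps\nabla)^k\varphi|\leq C_k\eps^{-n/2}$ at $y$, and hence everywhere on $X$, since $y$ is arbitrary. Let $\tilde\varphi$ be $\varphi$ times a fixed cutoff on the tube that equals $1$ near $\{t=0,\ |x|\leq\delta\}$. The connection matrix of $\eps\nabla$ is $O(\langle\bz\rangle)$ with all its $\bz$-derivatives, so
\[
|\partial_\bz^\alpha\tilde\varphi|\leq C_\alpha\eps^{-n/2}\langle\bz\rangle^{|\alpha|}.
\]
We may therefore truncate \eqref{eq:exact} and pair it with $\tilde\varphi$. By Taylor's theorem,
\[
\langle e,\varphi(y)\rangle-[\Phi,\varphi]=\sum_{j<k}\eps^j\langle\mathsf n_j,\sD\tilde\varphi\rangle+O(\eps^{k-n/2}).
\]
Up to the error in \eqref{eq:absorb}, $\sD\tilde\varphi$ is supported where $|\bz|\geq\mathrm{const}/\eps$. Each pairing on the right is thus $O(h^\infty)$, and $k$ is arbitrary.
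\end{proof}

\subsection{The spectral kernel}

Choose $\chi\in C_c^\infty(-T-2,T+2)$ equal to $1$ on $[-T-1,T+1]$. Define a smooth section on $X$ by
\[
\Psi_s=\iota_*\big(\chi(t)\Phi\big),
\]
where $\iota_*$ applies $H$ and sums over preimages.

\begin{prop}\label{prop:kernel}
Let $F(s)=f(s)e^{-it_0s/\eps}$ with $|t_0|\leq T$. Then, uniformly on $X\times X$ and in $t_0$,
\[
F(\eps^{-1}D)(\cdot,y)\,e=\frac1{2\pi\eps^n}\int F(s)\Psi_s\,ds+O(h^\infty).
\]
\end{prop}

\begin{proof}
By \eqref{eq:quasimode},
\[
(\eps^{-1}D-s)\Psi_s=r_s^++r_s^-+O(h^\infty),\qquad
r_s^\pm=\iota_*\big(-i\eps1_{\pm t>0}\,\chi'(t)\sigma(dt)\Phi\big),
\]
with all derivatives. For a family $v_s$ write $\hat v(\tau)=\int F(s)e^{-i\tau s}v_s\,ds$. We claim that
\begin{equation}\label{eq:outgoing}
\hat r^\pm(\tau)=O(h^\infty\langle\tau\rangle^{-\infty})\quad\text{in }C^\infty(X),\qquad\text{for }\pm\tau\leq0 .
\end{equation}

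To see this, express $r_s^\pm$ in the coordinates $(t,x)$ and the trivialization belonging to $E=0$. The change of coordinates is smooth in $E$ and is the identity at $E=0$. So it changes $z=x/\eps$ by a function with bounded $s$-derivatives of all orders. By \eqref{eq:H}, the change of trivialization is a smooth matrix independent of $h$, times $e^{i\Xi/h}$, where
\[
\Xi(E,t,x)=\int_{\Gamma_0}a-\int_{\Gamma_E}a_E
\]
and the paths $\Gamma_E$ have fixed ends. Now $\Xi(0,t,x)=0$, and the first variation formula gives $\partial_E\Xi(0,t,0)=\int_{\Gamma_0}V^\flat=t$. Hence all $s$-derivatives of $\Xi/h-st/\eps$ are $O(\langle z\rangle)$. Since $\Phi$ is Schwartz in $z$, the section $r_s^\pm$ is the push-forward of $e^{ist/\eps}b^\pm$, where
\[
|\partial_s^k\partial_{t,x}^\alpha b^\pm|\leq C_{k,\alpha}\eps^{-|\alpha|},\qquad
\pm t\geq T+\tfrac12\ \text{ on }\supp b^\pm .
\]
For $\pm\tau\leq0$ we have $|(t-t_0)/\eps-\tau|\geq\frac1{2\eps}+|\tau|$ on this support. Integration by parts in $s$ proves \eqref{eq:outgoing}.

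Let $\varphi_\nu$ be an orthonormal basis with $D\varphi_\nu=\eps s_\nu\varphi_\nu$. The derivative of $e^{i\tau D/\eps}\hat\Psi(\tau)$ is $ie^{i\tau D/\eps}(\hat r^++\hat r^-)+O(h^\infty\langle\tau\rangle^{-\infty})$, and $\hat\Psi(\tau)\to0$ as $\tau\to\infty$. Integrating over $\tau\geq0$, and using \eqref{eq:outgoing} and Fourier inversion, we obtain
\begin{equation}\label{eq:duhamel}
\hat\Psi(0)=-i\int_\R e^{i\tau D/\eps}\hat r^+(\tau)\,d\tau
=-2\pi i\sum_\nu F(s_\nu)\langle r_{s_\nu}^+,\varphi_\nu\rangle\varphi_\nu\qquad\text{mod }O(h^\infty).
\end{equation}
The error is $O(h^\infty)$ in $L^2$ after applying any power of $D$. By ellipticity it is $O(h^\infty)$ uniformly on $X$.

For $s=s_\nu$, apply Green's formula to $\chi\Phi$ and $\varphi_\nu$ on the half tube $t\geq0$. Together with Proposition \ref{prop:rep}, it gives
\[
\langle r_{s_\nu}^+,\varphi_\nu\rangle=i\eps^n[\Phi,\varphi_\nu]=i\eps^n\langle e,\varphi_\nu(y)\rangle\qquad\text{mod }O(h^\infty).
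\]
The sum in \eqref{eq:duhamel} has $O(h^{-n})$ non-zero terms, by Weyl's law for $D_{A_0}$ and the bound $\|D/h-D_{A_0}\|=O(h^{-1})$. Its right hand side is therefore $2\pi\eps^nF(\eps^{-1}D)(\cdot,y)e+O(h^\infty)$.
\end{proof}

\section{Trace asymptotics}\label{s:trace}

Here we restrict the kernel to the diagonal. This proves Theorem \ref{thm:main}, apart from the value of one constant, which is found in Proposition \ref{prop:leading}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The function $F(s)=f(s)h^{-1}\check\theta((\lambda-s)/\eps)$ is an integral, over $t_0\in\supp\theta$, of multiples of the functions in Proposition \ref{prop:kernel}. Regarding $\Phi$ as a linear function of $e$, we get
\begin{equation}\label{eq:trace}
\tr F(\eps^{-1}D)=\frac1{2\pi\eps^n}\int F(s)\rho(s)\,ds+O(h^\infty),
\end{equation}
where
\[
\rho(s)=\int_X\sum_{\iota(t,x)=y}\chi(t)\tr\big[H(t,x)\Phi(t,x/\eps)\big]\,dy .
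\]
At $E=0$, a solution of $\iota(t,x)=y$ with $x=0$ has either $t=0$, or $t=L_\gamma$ and $y\in\gamma$ for a closed orbit $\gamma$. Non-degenerate orbits are isolated, so only finitely many have $|L_\gamma|\leq T+2$. Outside fixed neighbourhoods of these sets of solutions, compactness bounds $|x|$ from below for small $E$. The contribution of that region is $O(h^\infty)$.

Near $(t,x)=(0,0)$ the only solution is $(0,0)$ itself, where $H=1$. Expanding in $E=\eps s$ and using Proposition \ref{prop:Phi}, we find that it contributes
\begin{equation}\label{eq:local}
\int_X\tr\Phi(0,0)\,dy\sim2\pi\sum_j\eps^ju_j(s),\qquad\deg u_j\leq j .
\end{equation}
The value of $u_0$ follows from \eqref{eq:Phi0}.

For $y$ near a closed orbit $\gamma$, the implicit function theorem gives a unique solution $(t,x)$ near $(L_\gamma,0)$, which is smooth in $(y,E)$. Write $y=\exp_{y_0}v$ with $y_0\in\gamma_E$ and $v\in V_{y_0}^\perp$, and let $P$ be the linearized return map of $\gamma_E$ at $y_0$. The flow of $V$ traverses $\gamma_E$ backwards, so its linearized return map is $P^{-1}$. Hence
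\begin{equation}\label{eq:loop}
x=(P-1)v+O(|v|^2),\qquad\int_\Gamma a_E=-T_\gamma(E)+\tfrac12\omega(v,Pv)+O(|v|^3).
\end{equation}
For the second formula, vary the loop $\Gamma$ by dilating $v$. Only the short radial arc contributes to the first variation, which is therefore $\omega(v,x)+O(|v|^3)$.

Now replace $v$ by $\eps v$, keeping $E$ and $s$ fixed. Since $P-1$ is invertible, $|x/\eps|$ is bounded below by a multiple of $|v|$. By \eqref{eq:H} and \eqref{eq:loop}, after removal of the factor $e^{iT_\gamma(E)/h}$ the integrand coming from each $\Phi_j$ is smooth in $\eps$. All its $\eps$-derivatives decay rapidly in $v$, uniformly. We may thus expand in $\eps$ under the integral sign, and afterwards in $E=\eps s$. The contribution of $\gamma$ to $\rho(s)$ is then asymptotic to
\begin{equation}\label{eq:orbit}
\eps^{2m}e^{\frac ihT_\gamma(\eps s)}\sum_j\eps^jb_{\gamma,j}(s),\qquad\deg b_{\gamma,j}\leq j .
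\end{equation}
By \eqref{eq:Phi0}, its leading coefficient is the following integral over the primitive orbit $\gamma^\#$, with all data taken at $E=0$:
\begin{equation}\label{eq:b0}
b_{\gamma,0}=\int_{\gamma^\#}dy_0\,\frac{\mu_1\cdots\mu_m}{(2\pi)^m}\int_We^{-\frac i2\omega(v,P_\gamma v)}
\big\langle H'(L_\gamma,0)\Omega_{L_\gamma}((P_\gamma-1)v),\psi_0\big\rangle\,dv .
\end{equation}

It remains to insert \eqref{eq:local} and \eqref{eq:orbit} in \eqref{eq:trace} and to substitute $s=\lambda-\eps r$. We shall use
\begin{equation}\label{eq:moments}
\int\check\theta(r)r^de^{-irt}\,dr=(i\partial_t)^d\theta(t).
\end{equation}
The local terms give
\[
h^{-m-1}\eps^j\int\check\theta(r)(fu_j)(\lambda-\eps r)\,dr=h^{-m-1}\eps^jf(\lambda)u_j(\lambda)+O(h^\infty),
\]
because $\theta=1$ near $0$. The orbit $\gamma$ gives
\[
\frac{e^{\frac ihT_\gamma(\eps\lambda)}}{2\pi h}\sum_j\eps^j\int\check\theta(r)e^{-irL_\gamma}e^{-i\Theta}(fb_{\gamma,j})(\lambda-\eps r)\,dr,
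\qquad\Theta=r\int_0^1\big(T_\gamma'(\eps\lambda-\eps^2r\tau)-L_\gamma\big)\,d\tau .
\]
The function $\Theta$ vanishes at $\eps=0$, and its coefficient of $\eps^j$ has degree at most $j$ in each of $\lambda$ and $r$. So the total coefficient of $\eps^j$ in the integrand is $\check\theta(r)e^{-irL_\gamma}$ times a linear combination of terms $\lambda^kf^{(l)}(\lambda)r^d$, with $k+l\leq j$ and $d\leq j$. The Taylor remainders grow at most polynomially in $r$. By \eqref{eq:moments} we obtain the stated expansion, with
\[
e^{i\frac\pi2\mathfrak m_\gamma}e^{i\vartheta_\gamma}A_{\gamma,0,0,0}=\frac{b_{\gamma,0}}{2\pi}.
\]
Proposition \ref{prop:leading} below completes the proof.
\end{proof}

If $a=R^\flat$, then $\Theta=0$. In that case $A_{\gamma,1,1,0}$ is a constant, as remarked in the introduction.

\section{Orbit contributions: computation of the leading coefficient}\label{s:leading}

The remaining task is to evaluate \eqref{eq:b0}. We first solve \eqref{eq:Omega} and then carry out the Gaussian integral.

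Let $E=0$ and $y\in\gamma$. Choose a unitary frame $Z_j(t)$ of $\Lambda$ along $e^{tV}y$ that closes up at $t=L_\gamma$, together with its lift to the spin structure. This is possible, since multiplying $Z_1$ by $e^{2\pi it/L_\gamma}$ changes the sign with which the lift closes up. Take $Z_j^0=Z_j(0)$. Let $\psi_t$ be a unit vacuum spinor that is constant in the lifted frame, tensored with a parallel section of $L$. Regard the $Z_j(t)$ as elements of $\Lambda_t\subset W\otimes\C$, and $\psi_t$ as an element of $\cS_y$. Then
\begin{equation}\label{eq:closing}
Z_j(L_\gamma)=P_\gamma Z_j^0,\qquad H'(L_\gamma,0)\psi_{L_\gamma}=\hol_{A_0}(\gamma)^{-1}\psi_0 .
\end{equation}
Put $\Delta_t=\det\big(w_k(Z_j(t))\big)$. It never vanishes, and we take its continuous square root starting at $1$.

\begin{lem}\label{lem:transport}
One has $\Omega_t=\Delta_t^{-1/2}\exp\big(\int_0^t(i\kappa-\frac34\dv V)\big)\,G_t\psi_t$.
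\end{lem}

\begin{proof}
We begin with the Gaussian. Let $Y_j=p_tZ_j^0$, so that $p_tz=\sum w_jY_j$ and $\dot Y_j\in\bar\Lambda_0$. Since $\tilde\pi(\dot Y_j)$ annihilates $w_jG_t$, formula \eqref{eq:gaussian} gives
\[
\dot G_t=-\frac i2\sum_j\omega(z,\dot Y_j)w_jG_t=-\frac i2\sum_j\pi(\dot Y_j)(w_jG_t).
\]
Write $\dot Y_j\equiv\sum_k\beta_{jk}Y_k$ modulo $\bar\Lambda_t$. We have $\Pi_t\pi(\bar\Lambda_t)=0$ and $\pi(Y_k)(w_jG_t)=-i\delta_{jk}G_t$. Hence
\begin{equation}\label{eq:boson}
\Pi_t(\dot G_t\psi_t)=-\tfrac12\tr\beta\cdot G_t\psi_t .
\end{equation}
Differentiating $Z_1\wedge\dots\wedge Z_m=\Delta_t\,Y_1\wedge\dots\wedge Y_m$ shows that $\sum_jg(\dot Z_j,\bar Z_j)=\dot\Delta_t/\Delta_t+\tr\beta$.

Next we treat the spinor. The formula for the spin connection \cite[Thm.~II.4.14]{LM} says that $\nabla_V\psi=\frac12c(\eta)\psi$, where $\eta(e',e'')=g(\nabla_Ve',e'')$ on frame vectors. By \eqref{eq:vac} and \eqref{eq:T},
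\[
\langle\cT\psi,\psi\rangle=\tfrac12\sum_jg(\nabla_VZ_j,\bar Z_j)+\tfrac12\dv V-2i\kappa .
\]
Here $\nabla_VZ_j\equiv\dot Z_j+\nabla_{Z_j}V$ modulo $V$. The quantities $\sum g(\nabla_{Z_j}V,\bar Z_j)$ and $\sum g(\nabla_{\bar Z_j}V,Z_j)$ have sum $\dv V$ and difference $\sum dV^\flat(Z_j,\bar Z_j)=4i\kappa$. The first of them is therefore $\frac12\dv V+2i\kappa$. As $\cT=\partial_t$, we obtain
\begin{equation}\label{eq:fermion}
\Pi_t(G_t\dot\psi_t)=\Big(\frac{\dot\Delta_t}{2\Delta_t}+\tfrac12\tr\beta+\tfrac34\dv V-i\kappa\Big)G_t\psi_t .
\end{equation}
The terms with $\tr\beta$ cancel in the sum of \eqref{eq:boson} and \eqref{eq:fermion}, and \eqref{eq:Omega} gives the result.
\end{proof}

\begin{prop}\label{prop:leading}
One has $b_{\gamma,0}=L_\gamma^\#\,e^{i\frac\pi2\mathfrak m_\gamma}e^{i\vartheta_\gamma}|\det(1-P_\gamma)|^{-1/2}$.
\end{prop}

\begin{proof}
For $P\in Sp(W)$ put $\Delta(P)=\det(w_k(PZ_j^0))$, and let $p$ be the projection onto $P\Lambda_0$ along $\bar\Lambda_0$. If $\det(1-P)\neq0$, define
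\[
I(P)=\frac{\mu_1\cdots\mu_m}{(2\pi)^m}\int_W\exp\big(\tfrac i2\omega(pz-v,z)\big)\,dv,\qquad z=(P-1)v .
\]
The integral of $\dv V$ over $[0,L_\gamma]$ vanishes, because $\det P_\gamma=1$. By \eqref{eq:closing} and Lemma \ref{lem:transport}, the integrand of the outer integral in \eqref{eq:b0} equals $e^{i\vartheta_\gamma}\Delta_{L_\gamma}^{-1/2}I(P_\gamma)$.

The exponent in $I(P)$ is $-\frac i2B(v,v)$, where
\[
B(v,v')=\omega\big(Kv,(P-1)v'\big),\qquad K=1+(1-p)(P-1).
\]
This form is symmetric, since $B(v,v')-B(v',v)=\omega(Pv,Pv')-\omega(v,v')=0$. The map $K$ is the identity modulo $\bar\Lambda_0$, and it equals $(1-p)P$ on $\bar\Lambda_0$. As a map from $\Lambda_0\oplus\bar\Lambda_0$ to $P\Lambda_0\oplus\bar\Lambda_0$, the map $P$ is block triangular. Using the basis $pZ_j^0$ of $P\Lambda_0$, we get $1=\det P=\Delta(P)\det K$. So $B$ has determinant $\det(1-P)/\Delta(P)$ in a symplectic basis. Since $\mu_1\cdots\mu_m\,dv$ is the Liouville measure, Gaussian integration yields
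\begin{equation}\label{eq:character}
\frac{I(P)^2}{\Delta(P)}=\frac{(-1)^m}{\det(1-P)} .
\end{equation}
This gives the modulus. It also shows that the argument of $\Delta(P)^{-1/2}I(P)$ is constant along paths in the set $\det(1-P)\neq0$, if the root is continued along the path.

To identify the argument, recall the definition of the Conley--Zehnder index \cite{CZ,Gu}. A path in $Sp(W)$ from $1$ to $P$ can be prolonged, within the set $\det(1-P)\neq0$, to one of the two matrices $-1$ and $\operatorname{diag}(2,\frac12)\oplus(-1)$. These are written in blocks of size two, in a symplectic basis adapted to $J_0$. The index is $1/\pi$ times the total change of $\arg\Delta$ along the prolonged path.

At both endpoints $I>0$. Indeed $I$ is a product of two dimensional Gaussian integrals. Each factor has positive real part, and its square is positive by \eqref{eq:character}, as $\Delta$ equals $-1$ and $\frac54$ on the two kinds of block. Therefore the argument of $\Delta(P)^{-1/2}I(P)$ is $-\frac\pi2$ times the index.

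We apply this to the linearized flow along $\gamma$, written in the symplectic frame $|\mathfrak J|^{-1/2}Z_j$. Along this path $\Delta$ is a positive multiple of $\Delta_t$. Hence
\[
\Delta_{L_\gamma}^{-1/2}I(P_\gamma)=e^{i\frac\pi2\mathfrak m_\gamma}|\det(1-P_\gamma)|^{-1/2}.
\]
This does not depend on the base point, so the integration over $\gamma^\#$ contributes the factor $L_\gamma^\#$.
\end{proof}

\end{document}
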